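\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\am}{{\alpha_-}}
\newcommand{\ap}{{\alpha_+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of strong propagation of chaos\\ for particles with nearly stable jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
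\maketitle

\begin{abstract}
We study $N$ particles in mean field interaction which fire at a position-dependent rate. Each firing moves all the other particles by $N^{-1/\alpha}$ times a heavy-tailed random variable, with $\alpha\in(0,2)\setminus\{1\}$. L\"ocherbach, Loukianova and Marini coupled this system with a conditional McKean--Vlasov equation driven by an $\alpha$-stable process, and bounded the error up to the first large jump of that process.

We give a short proof of their theorem. The stable process comes from a single time change, along the integrated firing rate reflected above the number of firings. The proof needs no time grid, no quantitative stable limit theorem and no stopping at large jumps, and one Gronwall argument covers both $\alpha<1$ and $\alpha>1$. It gives a polynomial rate for the untruncated error, and it allows the firing particle to make a macroscopic jump also when $\alpha>1$.
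\end{abstract}

\section{Introduction}

Let $\alpha\in(0,2)\setminus\{1\}$. This paper concerns the behaviour, for large $N$, of $N$ real particles with generator
\begin{multline*}
\mathcal A^N\varphi(x)=\sum_{i=1}^N b(x^i,\mu^{N,x})\,\partial_i\varphi(x)\\
+\sum_{i=1}^N f(x^i)\int_\R\Big[\varphi\Big(x+\psi(x^i,\mu^{N,x})e_i+\frac{u}{N^{1/\alpha}}\sum_{j\ne i}e_j\Big)-\varphi(x)\Big]\nu(du),
\end{multline*}
where $\mu^{N,x}$ is the empirical measure of $x\in\R^N$ and $(e_j)$ is the canonical basis. Thus a particle drifts at speed $b$ and \emph{fires} at rate $f$. A firing displaces it by $\psi$ (the \emph{main jump}) and displaces every other particle by $N^{-1/\alpha}u$ (the \emph{collateral jump}). The \emph{mark} $u$ is drawn from a law $\nu$ with tails of order $x^{-\alpha}$. One may think of spiking neurons with random synaptic weights.

L\"ocherbach, Loukianova and Marini \cite{LLM} proved that the collateral jumps merge, in the limit, into a common noise $\int_0^t\bar\mu_{s-}(f)^{1/\alpha}dS_s$. Here $S$ is an $\alpha$-stable process and $\bar\mu_s$ is the law of a limit particle given $S$. Their main result, Theorem 2.14, constructs $S$ alongside the particle system, yet independent of the initial positions and of the Poisson measures that trigger the firings. It then bounds the distance between the two systems until $S$ makes a jump larger than a given level. The proof freezes the rates on a time grid, applies a quantitative stable limit theorem in each cell, and compares the two systems through an auxiliary third one.

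We obtain this theorem more directly. List the marks $U_1,U_2,\dots$ in the order in which they are used. Each $U_k$ can be coupled with the increment $L_k-L_{k-1}$ of a stable process $L$ so that the difference has a moment of some order $p>\alpha$. The sum of the collateral jumps is then close to $N^{-1/\alpha}L_{P_t}$, where $P_t$ counts the firings up to time $t$. Now $P_t$ is within $O(\sqrt N)$ of its compensator $\Lambda_t=N\int_0^t\mu^N_s(f)ds$, where $\mu^N_s$ is the empirical measure at time $s$. By scaling, $N^{-1/\alpha}L_{\Lambda_t}$ looks like an integral $\int_0^t\mu^N_{s-}(f)^{1/\alpha}dS_s$.

The obstacle is that $\Lambda_t$ depends on $U_1,\dots,U_{P_t}$. When $P_t>\Lambda_t$ it looks into the future of $L$, so it need not be a stopping time. We therefore use the clock
\begin{equation}\label{eq:clock}
\theta_t=\Lambda_t+\sup_{s\le t}\,(P_s-\Lambda_s).
\end{equation}
It runs at the same speed as $\Lambda$, but jumps forward whenever $P$ would overtake it. Hence $\theta_t\ge P_t$, and $\theta_t$ is a stopping time. We discard the pieces of $L$ over which the clock jumps; their total length is only $O(\sqrt N)$. What is left of $L$, once rescaled, is the required process $S$.

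\section*{Comments on the norms}

The Gronwall argument uses a single moment, of order
\begin{equation}\label{eq:q}
q=1\quad\text{if }\alpha>1,\qquad\qquad q\in(0,\alpha)\quad\text{if }\alpha<1.
\end{equation}
Since $q<\alpha$, the maximal inequality for stable integrals handles small and large jumps together. The coupling produces two errors. Replacing marks by stable increments costs little, uniformly in time. Changing the clock costs little at each fixed time, and this suffices because that error enters the coefficients only under a time integral.

\section*{Bibliographical comments}

Collateral jumps of size $1/N$ are studied in \cite{ADF}. In the diffusive scaling a Brownian common noise emerges; see \cite{ELL1,ELL2}, and \cite{BL} for recent quantitative results. From \cite{LLM} we take the model, the distance $d_q$, the plan of building $S$ from the marks and from stable bridges, and the use of \cite{FG} for the sampling error. We use none of the lemmas of \cite{LLM}, nor the Stein-method estimates \cite{Xu,CNXYZ} on which that paper rests. For positive jumps and $\alpha<1$, truncation was already avoided in \cite{LL} by a concave change of space.

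The closest precedent for our construction is \cite{LLMweak}. There the collateral jumps are written as a random walk time-changed by means of $\Lambda$, in order to prove weak convergence on path space. Autran \cite{Autran} studies fluctuations of a related system on a torus with symmetric jumps. He uses a rank coupling, in which the microscopic and limiting signals share their Poisson atoms, and compares it with a clock coupling in a translation model. Formula \eqref{eq:clock} is Skorokhod's reflection map \cite{Sko}. To our knowledge, its use to make the time change non-anticipating is new in this problem.

The other tools are classical. The time change of stable integrals is due to Rosi\'nski and Woyczy\'nski \cite{RW86} and Kallenberg \cite{Kal}; see also \cite{KS}. The maximal inequality goes back to \cite{GM,RW85}. We include the short proofs of both. Treating main jumps and a martingale together, through the first moment of a supremum, is Graham's method \cite{Graham}.

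\section*{General notation}

For $0<q\le1$ put $\|x\|_{d_q}=|x|\wedge|x|^q$ and $d_q(x,y)=\|x-y\|_{d_q}$. This is a metric on $\R$, and $d_1$ is the usual one. We have
\begin{equation}\label{eq:dq}
d_q\le d_{q'}\qquad\text{and}\qquad d_q\le (d_{q'})^{q/q'}\qquad\text{for }q\le q'\le 1 .
\end{equation}
The associated Wasserstein distance $W_{d_q}(\mu,\mu')$ is the infimum of $\E[d_q(X,X')]$ over $X\sim\mu$, $X'\sim\mu'$, and $W_1=W_{d_1}$. The laws with a first moment form the set $\mathcal P_1(\R)$. Continuous-time filtrations are augmented in the usual way.

Constants $C,c>0$ may vary from line to line. They may depend on the model and on the exponents chosen, but never on $N$, $i$, $t$, $\delta$ or $K$. Positive powers of $t$ and of $1+t$ are freely absorbed into factors $e^{Ct}$.

\section{Model, assumptions and main results}

\subsection{The model}

Let $(\pi^i)_{i\ge1}$ be independent Poisson measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$, and put $\bar\pi^i(ds,dz)=\pi^i(ds,dz,\R)$. Let $(X_0^i)_{i\ge1}$ be i.i.d.\ and independent of these measures. We write
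\[
\G=\sigma(X_0^i,\bar\pi^i:\ i\ge1)
\]
for all the randomness except the marks. The particle system is
\begin{equation}\label{eq:finite}
X^{N,i}_t=X^i_0+\int_0^tb(X^{N,i}_s,\mu^N_s)ds+\int_{[0,t]\times\R_+}\psi(X^{N,i}_{s-},\mu^N_{s-})\ind_{\{z\le f(X^{N,i}_{s-})\}}\bar\pi^i(ds,dz)+A^{N,i}_t
\end{equation}
for $1\le i\le N$, with $\mu^N_t=\frac1N\sum_j\delta_{X^{N,j}_t}$ and the interaction term
\[
A^{N,i}_t=N^{-1/\alpha}\sum_{j\le N,\ j\ne i}\int_{[0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\pi^j(ds,dz,du).
\]

By a \emph{stable process} we mean a L\'evy process with L\'evy measure
\[
\nu^\alpha(dz)=(a_+\ind_{\{z>0\}}+a_-\ind_{\{z<0\}})|z|^{-1-\alpha}dz
\]
which is the sum of its jumps if $\alpha<1$, and their compensated sum if $\alpha>1$. It is strictly $\alpha$-stable. The constants $a_\pm$ are fixed in Assumption \ref{ass:nu}. Given a stable process $S$ independent of $\G$, the limit system is
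\begin{multline}\label{eq:limit}
\bar X^{i}_t=X^i_0+\int_0^tb(\bar X^{i}_s,\bar\mu_s)ds+\int_{[0,t]\times\R_+}\psi(\bar X^{i}_{s-},\bar\mu_{s-})\ind_{\{z\le f(\bar X^{i}_{s-})\}}\bar\pi^i(ds,dz)\\
+\int_0^t\bar\mu_{s-}(f)^{1/\alpha}dS_s,\qquad i\ge1,
\end{multline}
where $\bar\mu_t=\law(\bar X^1_t\mid S_s,\,s\le t)$.

\subsection{Assumptions}

The following three assumptions are in force throughout.

\begin{assumption}\label{ass:coef}
The function $f$ is Lipschitz and $0<\inf f\le\|f\|_\infty<\infty$. The functions $b,\psi:\R\times\mathcal P_1(\R)\to\R$ are bounded and, for some exponent $q_0$ as in \eqref{eq:q},
\[
|b(x,\mu)-b(x',\mu')|+|\psi(x,\mu)-\psi(x',\mu')|\le C\big(d_{q_0}(x,x')+W_{d_{q_0}}(\mu,\mu')\big).
\]
\end{assumption}

\begin{assumption}\label{ass:init}
$X_0^1$ has a moment of order $(2\alpha)\vee1$ if $\alpha<1$, and of order $2$ if $\alpha>1$.
\end{assumption}

\begin{assumption}\label{ass:nu}
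There are $A,\tilde A,\gamma>0$, $\beta\in[-1,1]$ and a random variable $\xi$ with
\[
\PP(\pm\xi>x)=(1\pm\beta)\big(Ax^{-\alpha}+\tilde Ax^{-\alpha-\gamma}\big)\qquad\text{for all large }x,
\]
such that $\nu=\law(\xi)$ if $\alpha<1$ and $\nu=\law(\xi-\E\xi)$ if $\alpha>1$. We set $a_\pm=(1\pm\beta)\alpha A$.
\end{assumption}

All three follow from the hypotheses of \cite[Theorem 2.14]{LLM}. We do not need the further conditions imposed there: that $f$ be $C^1$, that $\alpha+\gamma\notin\{1,2\}$ and, for $\alpha>1$, that $\psi\equiv0$ and $X^1_0$ have a moment of order larger than $2$.

\subsection{Main results}

System \eqref{eq:finite} has a unique solution, since it is a Lipschitz differential equation between the locally finitely many atoms with $z\le\|f\|_\infty$. The next statement gives a meaning to the limit system. It is contained in \cite[Theorem 2.13]{LLM} when $\alpha<1$ or $\psi\equiv0$; we prove it for completeness.

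\begin{proposition}\label{prop:wp}
System \eqref{eq:limit} has a unique strong solution. It has the form $\bar X^i=F(X_0^i,\bar\pi^i,S)$ for a measurable map $F$. In particular, given $S$, the variables $\bar X^i_t$ are i.i.d.\ with law $\bar\mu_t$.
\end{proposition}

Call an exponent $p$ \emph{admissible} if
\[
\alpha<p<\alpha+\gamma,\qquad p\le\lceil\alpha\rceil,\qquad \rho:=\frac1\alpha-\frac1p<\frac12 .
\]
Every $p$ slightly larger than $\alpha$ is admissible, and every admissible $p$ satisfies $p<2\alpha$. We put
\[
\varepsilon_t=N^{-1/\alpha}(Nt)^{1/p}=t^{1/p}N^{-\rho}.
\]

\begin{theorem}\label{thm:main}
For every $N\ge1$ there is, on an extension of the probability space, a stable process $S=S^N$ independent of $\G$ with the following property. Let $(\bar X^i)_{i\ge1}$ solve \eqref{eq:limit} with this $S$. Then, for every admissible $p$ and every $q$ as in \eqref{eq:q},
\begin{equation}\label{eq:main}
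\E\big[d_q(X^{N,i}_t,\bar X^i_t)\big]\le Ce^{Ct}\varepsilon_t^{\,q},\qquad t>0,\quad 1\le i\le N .
\end{equation}
\end{theorem}

An elementary comparison of exponents then gives the theorem of L\"ocherbach, Loukianova and Marini as they state it. Their mesh $\delta$ is now a free parameter on the right-hand side: the same process $S^N$ serves for every $\delta$.

\begin{corollary}[{\cite[Theorem 2.14]{LLM}}]\label{cor:LLM}
\leavevmode
\begin{enumerate}
\item For all $t>0$, $i\ge1$ and $q$ as in \eqref{eq:q}, $W_{d_q}(\law(X^{N,i}_t),\law(\bar X^i_t))\to0$ as $N\to\infty$.
\item Let $S^N$ and $\bar X$ be as in Theorem \ref{thm:main}, and let $T^N_K=\inf\{t\ge0:|\Delta S^N_t|>K\}$. The following bounds hold for all $t,K>0$, $\delta\in(0,1)$ and $1\le i\le N$.
\begin{enumerate}
\item If $1<\am<\alpha<\ap<2$, then
\[
\E\big[\ind_{\{t<T^N_K\}}|X^{N,i}_t-\bar X^i_t|\big]\le e^{Ct\frac{K^{\ap-\alpha}}{\ap-\alpha}}\Big(\big(N^{1-\frac\am\alpha}\delta\big)^{\frac1\ap}+r_t(N,\delta)+N^{-\frac12}\Big)^{1/\ap},
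\]
where $g(x)=x^{-(\gamma\wedge(2-\alpha))/\alpha}$ and
\[
r_t(N,\delta)=N^{\frac1\am(1+\frac1\am)(1-\frac\am\alpha)}\delta^{\frac1{(\am)^2}}+\Big\lceil\frac t\delta\Big\rceil\delta^{\frac1\alpha}\big(g(N\delta)+(N\delta)^{-\frac12}\big)+\delta^{\frac1\alpha}.
\]
\item If $0<\am<\alpha<1$, then
\begin{multline*}
\E\big[\ind_{\{t<T^N_K\}}d_\am(X^{N,i}_t,\bar X^i_t)\big]\\
\le e^{Ct\frac{K^{1-\alpha}}{1-\alpha}}\Big(r_t(N,\delta)+N^{-\frac12}\ind_{\{\am>\frac12\}}+N^{-\am}\ind_{\{\am<\frac12\}}\Big),
\end{multline*}
where $g(x)=x^{-1}+x^{-\gamma/\alpha}+x^{-(1-\alpha)/\alpha}$ and
\[
r_t(N,\delta)=N^{2(1-\frac\am\alpha)}\delta+\Big\lceil\frac t\delta\Big\rceil\delta^{\frac\am\alpha}\big(g(N\delta)+(N\delta)^{-\frac\am2}\big)+\delta^{\frac\am\alpha}.
\]
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{remark}
The rate in \eqref{eq:main} is $N^{-q\rho}$, for any positive
\[
\rho<\min\Big\{\frac{\gamma}{\alpha(\alpha+\gamma)},\ \frac1\alpha-\frac1{\lceil\alpha\rceil},\ \frac12\Big\}.
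\]
For $\alpha=3/2$ and $\gamma>1/2$, for instance, the limiting exponent is $1/6$, against $4/45$ for the truncated error in \cite[Remark 2.16]{LLM}. We do not claim that our rate is optimal.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:wp} contains the maximal inequality and the proof of Proposition \ref{prop:wp}. The coupling is built in Section \ref{sec:coupling}. Section \ref{sec:conv} proves Theorem \ref{thm:main} and Corollary \ref{cor:LLM}.

\section{Stable integrals and well-posedness of the limit system}\label{sec:wp}

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
Let $S$ be a stable process with respect to some filtration. Let $H$ be bounded and predictable, with $I=\int_0^\infty|H_s|^\alpha ds<\infty$, and put $Y=\sup_{t\ge0}|\int_0^tH_sdS_s|$. For $0<m<\alpha$,
\[
\E[Y^m]\le C\,\E[I^{m/\alpha}]\qquad\text{and, if }\alpha<1,\qquad \E\|Y\|_{d_m}\le C\,\E[I],
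\]
where $C$ depends only on $m$, $\alpha$ and $a_\pm$.
\end{lemma}

\begin{proof}
Call a jump $z$ of $S$ at time $s$ large if $|H_sz|>1$, and small otherwise. The expected number of large jumps is at most $C\E[I]$. Suppose that there is none. If $\alpha<1$, the integral is the sum of the small terms $H_sz$, whose absolute values have expected sum at most $C\E[I]$. If $\alpha>1$, it is their compensated sum, a martingale with second moment at most $C\E[I]$, minus the compensator of the large terms, whose total variation is at most $CI$. In both cases the inequalities of Markov and Doob give $\PP(Y>1)\le C\E[I]$.

Apply this to $H$ killed when $\int_0^t|H_s|^\alpha ds$ reaches $1$. We get $\PP(Y>1)\le\PP(I\ge1)+C\E[1\wedge I]$. Replacing $H$ by $H/x$ yields
\[
\PP(Y>x)\le C\,\E[1\wedge x^{-\alpha}I],\qquad x>0 .
\]
Now integrate against $d(x^m)$, respectively $d(x\wedge x^m)$.
\end{proof}

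The lemma will be combined with the following consequence of Young's inequality. If $Z\ge0$ is nondecreasing, $q$ is as in \eqref{eq:q} and $m\in\{1,\alpha\}$, then for every $h>0$,
\begin{equation}\label{eq:young}
\Big(\int_0^tZ_s^mds\Big)^{q/m}\le (Z_t^q)^{1-q/m}\Big(\int_0^tZ_s^qds\Big)^{q/m}\le hZ_t^q+C_h\int_0^tZ_s^qds .
\end{equation}

\subsection{Proof of Proposition \ref{prop:wp}}

Fix $q$ as in \eqref{eq:q}. For c\`adl\`ag processes $X,X'$ adapted to the filtration of $(X^1_0,\bar\pi^1,S)$, put
\[
Z_t(X,X')=\E\Big[\sup_{s\le t}|X_s-X'_s|\ \Big|\ S\Big],\qquad \mathbf d(X,X')=\sup_{t\ge0}e^{-ct}\,\E[Z_t(X,X')^q].
\]
The processes at finite distance from the constant process $X_0^1$ form a metric space $\mathcal X$. It is complete: a sequence with summable successive distances converges a.s.\ locally uniformly, and then for $\mathbf d$ by Fatou's lemma.

For $X\in\mathcal X$ the flow $\mu_t=\law(X_t\mid S)$ is c\`adl\`ag in $(\mathcal P_1(\R),W_1)$, by dominated convergence. It is adapted to $S$, because the increments of $S$ after $t$ are independent of the past. Let $\Theta X$ be the right-hand side of \eqref{eq:limit} for $i=1$, evaluated at $(X,\mu)$. The coefficients being bounded, Lemma \ref{lem:max} shows that $\Theta X\in\mathcal X$, and also that the first coordinate of any strong solution lies in $\mathcal X$.

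Write $Z_t=Z_t(X,X')$. Given $S$, the measure $\bar\pi^1$ is still Poisson, and $W_1(\mu_t,\mu'_t)\le Z_t$. Since $x\mapsto x^{1/\alpha}$ is Lipschitz on $[\inf f,\|f\|_\infty]$, Assumption \ref{ass:coef} gives
\[
Z_t(\Theta X,\Theta X')\le C\int_0^tZ_sds+\sup_{s\le t}\Big|\int_0^sH_vdS_v\Big|,
\]
where $H_v=\mu_{v-}(f)^{1/\alpha}-\mu'_{v-}(f)^{1/\alpha}$ satisfies $|H_v|\le CZ_v$. By Lemma \ref{lem:max} and \eqref{eq:young},
\[
\E[Z_t(\Theta X,\Theta X')^q]\le\tfrac14\E[Z_t^q]+C\int_0^t\E[Z_s^q]ds .
\]
With $c=4C$, the map $\Theta$ is therefore a contraction. Its fixed point is a measurable function $F(X^1_0,\bar\pi^1,S)$ and determines $\bar\mu$. Once $\bar\mu$ is known, the $i$th equation is solved uniquely, path by path, between the atoms of $\bar\pi^i$ with $z\le\|f\|_\infty$. Its solution is $F(X^i_0,\bar\pi^i,S)$. \qed

\section{Writing the interaction term as a stable integral}\label{sec:coupling}

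\subsection{The representation result}

Fix $N$, an admissible $p$, and $q$ as in \eqref{eq:q}. Put
\[
w_t=\frac{1+t}{N}\min\{Nt,\sqrt{Nt}\}.
\]
Since $1/2<\alpha/p<1$, we have
\begin{equation}\label{eq:w}
w_t\le e^{Ct}N^{-1/2}\qquad\text{and}\qquad w_t\le e^{Ct}\varepsilon_t^\alpha .
\end{equation}

\begin{theorem}\label{thm:rep}
On an extension of the probability space there are a process $S$ and filtrations $(\F^1_t)$, $(\F^2_t)$, not depending on $p$ or $q$, with the following properties.
\begin{enumerate}
\item[(i)] $S$ is an $(\F^1_t)$-stable process independent of $\G$, and the $\bar\pi^i$ are $(\F^2_t)$-Poisson measures. The initial positions, the $\bar\pi^i$, $X^N$ and $S$ are adapted to both filtrations. Relabelling the $N$ particles leaves $S$ unchanged.
\item[(ii)] For $1\le i\le N$,
\begin{equation}\label{eq:rep}
A^{N,i}_t=\int_0^t\mu^N_{s-}(f)^{1/\alpha}dS_s+Q^i_t+R^i_t .
\end{equation}
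With $Q^*_t=\frac1N\sum_{i}\sup_{s\le t}|Q^i_s|$, the errors satisfy
\begin{gather}
\E|Q^i_t|^p+\E[(Q^*_t)^p]\le C\varepsilon_t^p,\label{eq:Q}\\
\E|R^i_t|^m\le Cw_t^{m/\alpha}\quad(0<m<\alpha),\qquad\qquad \E\|R^i_t\|_{d_q}\le Cw_t\quad\text{if }\alpha<1.\label{eq:R}
\end{gather}
\end{enumerate}
\end{theorem}

Integrals against $S$ will be estimated in the first filtration, and integrals against $\bar\pi^i$ in the second. We couple the marks, then change time, and finally bound the two errors.

\subsection{Coupling the marks with stable increments}

A firing is an atom $(s,z,u)$ of some $\pi^j$, $j\le N$, with $z\le f(X^{N,j}_{s-})$. Let $t_k$, $j_k$ and $U_k$ be the time, the label and the mark of the $k$th firing. As $f$ is bounded above and below, there are infinitely many firings and $t_k\uparrow\infty$. The marks of the other atoms do not affect the system, so that
\begin{equation}\label{eq:causal}
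t_k,\ j_k\text{ and }(X^N_s)_{s<t_k}\text{ are measurable with respect to }\G\vee\sigma(U_1,\dots,U_{k-1}).
\end{equation}

\begin{lemma}\label{lem:marks}
On an extension of the probability space there is a stable process $L$ such that the blocks $\big(U_k,(L_{k-1+u}-L_{k-1})_{0\le u\le1}\big)$, $k\ge1$, are i.i.d.\ and independent of $\G$. Moreover, the variables
\[
\eta_k=U_k-(L_k-L_{k-1})
\]
have a finite moment of every admissible order $p$, and they are centered if $\alpha>1$.
\end{lemma}

\begin{proof}
List chronologically the atoms of $\pi^1,\dots,\pi^N$ with $z\le\|f\|_\infty$. Their marks $u_1,u_2,\dots$ are i.i.d.\ with law $\nu$ and independent of $\G$. The event that the $n$th atom is the $k$th firing is determined by $\G$ and $u_1,\dots,u_{n-1}$, and on this event so are $U_1,\dots,U_{k-1}$. Summing over $n$, we find that $U_k$ has law $\nu$ and is independent of $\G\vee\sigma(U_1,\dots,U_{k-1})$. (This is Doob's optional skipping argument.)

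Let $\zeta$ be the value at time $1$ of a stable process. By the classical expansion of stable densities \cite[Sections 2.4--2.5]{Zol}, the density of $\zeta$ is
\[
a_\pm|x|^{-1-\alpha}+O(|x|^{-1-2\alpha})\qquad\text{as }x\to\pm\infty .
\]
By Assumption \ref{ass:nu}, outside a compact set $\xi$ has density $a_\pm|x|^{-1-\alpha}+O(|x|^{-1-\alpha-\gamma})$. The leading terms agree, and $p<\alpha+(\alpha\wedge\gamma)$. Hence the maximal coupling of $\xi$ and $\zeta$ satisfies
\[
\E|\xi-\zeta|^p\le2^p\,\E\big[(|\xi|^p+|\zeta|^p)\ind_{\{\xi\ne\zeta\}}\big]=2^p\int_\R|x|^p\,\big|\law(\xi)-\law(\zeta)\big|(dx)<\infty .
\]
Subtracting a constant from $\xi$ preserves this finiteness. We thus have a coupling $(U,\zeta)$ with $U\sim\nu$ and $\E|U-\zeta|^p<\infty$. If $\alpha>1$, both $U$ and $\zeta$ are centered.

Independently for each $k$, draw $\zeta_k$ from the law of $\zeta$ given $U=U_k$, and then a stable path on $[0,1]$ from its conditional law given that it ends at $\zeta_k$. The concatenation of these paths is $L$.
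\end{proof}

\subsection{Construction of the stable process}

We prove part (i) of Theorem \ref{thm:rep}. By Lemma \ref{lem:marks}, $L$ is a stable process for the filtration
\[
\HH_u=\G\vee\sigma(L_v:v\le u)\vee\sigma(U_k:k\le u).
\]
Put
\[
P_t=\#\{k:t_k\le t\},\qquad\lambda_t=N\mu^N_t(f),\qquad\Lambda_t=\int_0^t\lambda_sds,
\]
and define $\theta_t$ by \eqref{eq:clock}.

\medskip\noindent\textbf{Step 1: the clock.}
For integers $k$ we have $\{P_t\le k\}=\{t_{k+1}>t\}$. So by \eqref{eq:causal}, $P_t$ is an $(\HH_u)$-stopping time and $(X^N_s,P_s)_{s\le t}$ is $\HH_{P_t}$-measurable. In particular $\theta_t$ is $\HH_{P_t}$-measurable. Since $\theta_t\ge P_t$, it follows that $\theta_t$ is a stopping time and that $X^N$ is adapted to
\[
\F^1_t:=\HH_{\theta_t}.
\]

The supremum in \eqref{eq:clock} is constant between firings. Thus $\theta$ starts at $0$, has slope $\lambda_t\ge N\inf f$ between firings, and can only jump upwards. Let $J=\bigcup_k(\theta_{t_k-},\theta_{t_k}]$ be the set over which it jumps, and let $\tau_u=\inf\{t:\theta_t\ge u\}$. Then $\tau$ is Lipschitz, $\tau_{\theta_t}=t$, and $\{\tau_u>t\}=\{\theta_t<u\}\in\HH_u$. So $\tau$ is adapted, and its left derivative
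\[
\tau'_u=\ind_{J^c}(u)/\lambda_{\tau_u-}\qquad(u>0)
\]
is bounded, adapted and left-continuous. In particular $\tau'$ and $J$ are predictable.

\medskip\noindent\textbf{Step 2: the process $S$.}
Define
\begin{equation}\label{eq:S}
S_t=\int_0^{\theta_t}(\tau'_u)^{1/\alpha}dL_u .
\end{equation}
Write $\E[e^{\mathrm iyL_u}]=e^{-u\Phi(y)}$. Strict stability means that $\Phi(cy)=c^\alpha\Phi(y)$ for $c\ge0$, whence $\int_0^u\Phi(y(\tau'_v)^{1/\alpha})dv=\tau_u\Phi(y)$. By It\^o's formula,
\[
\exp\Big(\mathrm iy\int_0^u(\tau'_v)^{1/\alpha}dL_v+\tau_u\Phi(y)\Big),\qquad u\ge0,
\]
is a local martingale. It is bounded on $[0,\theta_t]$, where $\tau_u\le t$. Optional stopping gives
\[
\E\big[e^{\mathrm iy(S_t-S_s)}\mid\F^1_s\big]=e^{-(t-s)\Phi(y)},\qquad s\le t.
\]
Hence $S$ is an $(\F^1_t)$-stable process. It is independent of $\F^1_0$, which contains $\G$.

For bounded $(\F^1_t)$-predictable $H$ we have $\int_0^tH_sdS_s=\int_0^{\theta_t}H_{\tau_u}(\tau'_u)^{1/\alpha}dL_u$. Indeed, this holds for elementary $H$ because $\ind_{(s,s']}(\tau_u)=\ind_{(\theta_s,\theta_{s'}]}(u)$, and it extends by a monotone class argument. Taking $H_s=(\lambda_{s-}/N)^{1/\alpha}$, we obtain
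\begin{equation}\label{eq:exact}
\int_0^t\mu^N_{s-}(f)^{1/\alpha}dS_s=N^{-1/\alpha}\int_0^{\theta_t}\ind_{J^c}(u)\,dL_u .
\end{equation}

\medskip\noindent\textbf{Step 3: the second filtration.}
Let $\F^2_t$ be generated by the initial positions, the whole of $L$ and $(U_k)_{k\ge1}$, and the restrictions of the $\bar\pi^i$ to $[0,t]\times\R_+$. Since $(L,(U_k)_k)$ is independent of $\G$, the $\bar\pi^i$ are $(\F^2_t)$-Poisson measures. These data determine $X^N$, $P$ and $\theta$ on $[0,t]$, hence $\tau'$ on $(0,\theta_t]$. They also determine $S_t$, because \eqref{eq:S} is the limit in probability of its Riemann sums.

Finally, $S$ is built from $L$, $P$ and $\lambda$, none of which involves the labels of the particles. This proves (i).

\subsection{End of the proof of Theorem \ref{thm:rep}}

Fix $i$ and $t$, and put $c_k=\ind_{\{t_k\le t,\ j_k\ne i\}}$, so that $A^{N,i}_t=N^{-1/\alpha}\sum_kc_kU_k$. By \eqref{eq:causal}, $c_k$ is determined by $\G$ and $U_1,\dots,U_{k-1}$. Thus $c_k$ is independent of $\eta_k$, and $u\mapsto c_{\lceil u\rceil}$ is $(\HH_u)$-predictable. This process vanishes after $P_t\le\theta_t$. By \eqref{eq:exact}, the representation \eqref{eq:rep} holds with
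\[
Q^i_t=N^{-1/\alpha}\sum_{k\ge1}c_k\eta_k,\qquad R^i_t=N^{-1/\alpha}\int_0^{\theta_t}\big(c_{\lceil u\rceil}-\ind_{J^c}(u)\big)dL_u .
\]

\medskip\noindent\textbf{The error $Q$.}
We have $\E\sum_k\ind_{\{t_k\le t\}}|\eta_k|^p=\E[P_t]\,\E|\eta_1|^p\le CNt$. If $\alpha<1$, then $p\le1$. Both $|Q^i_t|$ and $Q^*_t$ are at most $N^{-1/\alpha}\sum_k\ind_{\{t_k\le t\}}|\eta_k|$, and \eqref{eq:Q} follows from the subadditivity of $x\mapsto x^p$.

If $\alpha>1$, then $1<p\le2$ and $n\mapsto\sum_{k\le n}c_k\eta_k$ is a martingale. The Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{p/2}$ give $\E\sup_{s\le t}|Q^i_s|^p\le CN^{-p/\alpha}Nt=C\varepsilon_t^p$. The bound on $Q^*_t$ follows by convexity.

\medskip\noindent\textbf{The error $R$.}
The integrand takes values in $\{-1,0,1\}$. On $(0,\theta_t]$ it vanishes unless $u\in J$, or $u>P_t$, or $j_{\lceil u\rceil}=i$. Put $\Gamma=\sup_{s\le t}|P_s-\Lambda_s|$. The first possibility accounts for a length $\theta_t-\Lambda_t\le\Gamma$, and the second for a length $\theta_t-P_t\le2\Gamma$. The third adds at most the number of firings of particle $i$ up to time $t$, whose mean is at most $Ct$.

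The martingale $P-\Lambda$ has bracket $\Lambda_t\le CNt$, so $\E[\Gamma]\le C\sqrt{Nt}$ by Doob's inequality. Also $\E[\Gamma]\le\E[P_t+\Lambda_t]\le CNt$. Altogether,
\[
\E\int_0^{\theta_t}\big|N^{-1/\alpha}\big(c_{\lceil u\rceil}-\ind_{J^c}(u)\big)\big|^\alpha du\le\frac{3\E[\Gamma]+Ct}{N}\le Cw_t .
\]
Lemma \ref{lem:max} and Jensen's inequality now give \eqref{eq:R}. \qed

\section{Convergence to the limit system}\label{sec:conv}

From now on $S$ is the process of Theorem \ref{thm:rep} and $\bar X$ solves \eqref{eq:limit}. As the solution is strong, $\bar X^i$ and $\bar\mu$ are adapted to both filtrations. We write $\bar\mu^N_t=\frac1N\sum_{i\le N}\delta_{\bar X^i_t}$.

\subsection{Two standard estimates}

The first is Lenglart's inequality \cite[Proposition IV.4.7]{RY}. If $V$ is adapted, c\`adl\`ag and nondecreasing, starts at $0$ and has a continuous compensator $\tilde V$, then
\begin{equation}\label{eq:lenglart}
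\E[V_t^q]\le C_q\,\E[\tilde V_t^q],\qquad 0<q\le1 .
\end{equation}
(For $q=1$ this is the definition of the compensator.) The second estimate concerns the sampling error.

\begin{lemma}\label{lem:FG}
For $q$ as in \eqref{eq:q} and $0<\sigma<1/2$, we have $\E[W_{d_q}(\bar\mu^N_t,\bar\mu_t)]\le C(1+t)N^{-\sigma}$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1]{FG}. Let $a\ge1/2$ and $a<m<2a$. Then the expected transport cost, for the cost function $|x-y|^a$, between a law $\mu$ on $\R$ and the empirical measure of $N$ independent samples from $\mu$ is at most $C_{a,m}(\int|x|^md\mu)^{a/m}N^{-(1-a/m)}$.

Take $a=q\vee\frac12$ and $m=a/(1-\sigma)$. Then $d_q(x,y)\le|x-y|^a$, and $\E|X^1_0|^m<\infty$ by Assumption \ref{ass:init}. Condition on $S$ and subtract $\int_0^t\bar\mu_{s-}(f)^{1/\alpha}dS_s$ from all the $\bar X^i_t$. This common translation does not change the transport cost. The translated variables are conditionally i.i.d.\ and are bounded in absolute value by
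\[
|X^i_0|+\|b\|_\infty t+\|\psi\|_\infty\,\bar\pi^i\big([0,t]\times[0,\|f\|_\infty]\big).
\]
This bound is independent of $S$, and its $m$th moment is at most $C(1+t)^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:dq} and Jensen's inequality we may assume that $q\ge q_0$. Then $b$, $\psi$ and $f$ are Lipschitz for $d_q$ and $W_{d_q}$. Put
\[
H_s=\mu^N_{s-}(f)^{1/\alpha}-\bar\mu_{s-}(f)^{1/\alpha},\qquad M_t=\int_0^tH_sdS_s,
\]
and
\begin{multline*}
V^i_t=\int_0^t\big|b(X^{N,i}_s,\mu^N_s)-b(\bar X^i_s,\bar\mu_s)\big|ds\\
+\int_{[0,t]\times\R_+}\Big|\psi(X^{N,i}_{s-},\mu^N_{s-})\ind_{\{z\le f(X^{N,i}_{s-})\}}-\psi(\bar X^i_{s-},\bar\mu_{s-})\ind_{\{z\le f(\bar X^i_{s-})\}}\Big|\,\bar\pi^i(ds,dz).
\end{multline*}
Subtracting \eqref{eq:limit} from \eqref{eq:finite} and using \eqref{eq:rep}, we get
\begin{equation}\label{eq:diff}
|X^{N,i}_t-\bar X^i_t|\le V^i_t+|M_t|+|Q^i_t|+|R^i_t| .
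\end{equation}
Let $V_t=\frac1N\sum_iV^i_t$, and introduce
\begin{gather*}
Z_t=V_t+\sup_{s\le t}|M_s|+Q^*_t,\qquad
\chi_t=1\wedge\Big(\frac1N\sum_{i=1}^N\|R^i_t\|_{d_q}+W_{d_q}(\bar\mu^N_t,\bar\mu_t)\Big),\\
D_t=1\wedge(Z_t+\chi_t).
\end{gather*}
The process $Z$ is nondecreasing. Moreover $\E[Z_t^q]<\infty$, by the boundedness of the coefficients, Lemma \ref{lem:max} and \eqref{eq:Q}. By \eqref{eq:diff},
\[
W_{d_q}(\mu^N_t,\bar\mu^N_t)\le\frac1N\sum_{i=1}^Nd_q(X^{N,i}_t,\bar X^i_t)\le Z_t+\frac1N\sum_{i=1}^N\|R^i_t\|_{d_q}.
\]
Let $\tilde V$ be the $(\F^2_t)$-compensator of $V$, obtained by replacing $\bar\pi^i(ds,dz)$ with $ds\,dz$. The coefficients are bounded and Lipschitz, and $x\mapsto x^{1/\alpha}$ is Lipschitz on $[\inf f,\|f\|_\infty]$. Therefore
\begin{equation}\label{eq:lip}
|H_s|\le CD_s\quad\text{for a.e.\ }s,\qquad\qquad\tilde V_t\le C\int_0^tD_sds .
\end{equation}

\medskip\noindent\textbf{Step 1: the source term.}
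We claim that
\begin{equation}\label{eq:chi}
\E[\chi_t^m]\le Ce^{Ct}N^{-m\rho},\qquad0<m\le\alpha\vee1 .
\end{equation}
By Jensen's inequality and $\chi_t\le1$, it suffices to show that $\E[\chi_t]\le Ce^{Ct}N^{-(\alpha\vee1)\rho}$. We use \eqref{eq:R}, \eqref{eq:w} and Lemma \ref{lem:FG}. If $\alpha<1$, then $\E\|R^i_t\|_{d_q}\le Ce^{Ct}N^{-1/2}$, and $\rho<1/2$. If $\alpha>1$, then $\E|R^i_t|\le Ce^{Ct}N^{-1/(2\alpha)}$, and $\alpha\rho\le1-\frac\alpha2\le\frac1{2\alpha}<\frac12$. This proves the claim in both cases.

\medskip\noindent\textbf{Step 2: Gronwall's lemma.}
Apply \eqref{eq:lenglart} to $V$ in the filtration $(\F^2_t)$, and Lemma \ref{lem:max} to $M$ in the filtration $(\F^1_t)$. Together with \eqref{eq:lip} and \eqref{eq:Q}, this gives
\[
\E[Z_t^q]\le C\varepsilon_t^q+C\sum_{m\in\{1,\alpha\}}\E\Big[\Big(\int_0^tZ_s^mds\Big)^{q/m}+\Big(\int_0^t\chi_s^mds\Big)^{q/m}\Big].
\]
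By Jensen's inequality and \eqref{eq:chi}, the term containing $\chi$ has mean at most $Ce^{Ct}t^{q/m}N^{-q\rho}$. For the term containing $Z$ we use \eqref{eq:young}, with $h$ so small that the resulting multiple of $\E[Z_t^q]$ is absorbed by the left-hand side. Gronwall's lemma yields
\begin{equation}\label{eq:Z}
\E[Z_t^q]\le Ce^{Ct}\big(t^{q/p}+t^{q}+t^{q/\alpha}\big)N^{-q\rho}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Relabelling the particles does not change $S$, so the pairs $(X^{N,i},\bar X^i)$, $i\le N$, all have the same law. Apply $\|\cdot\|_{d_q}$ to \eqref{eq:diff} and average over the particles. By subadditivity and concavity,
\[
\E\big[d_q(X^{N,i}_t,\bar X^i_t)\big]\le\E[V_t]+\E\|M_t\|_{d_q}+\E[(Q^*_t)^q]+\max_{j\le N}\E|R^j_t|^q .
\]
The last two terms are at most $Ce^{Ct}\varepsilon_t^q$, by \eqref{eq:Q}, \eqref{eq:R} and \eqref{eq:w}. If $\alpha>1$, the first two add up to at most $\E[Z_t]$. This is at most $Ce^{Ct}\varepsilon_t$ by \eqref{eq:Z}, because $1/p<1/\alpha<1$.

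If $\alpha<1$, we use \eqref{eq:lip}, the second bound of Lemma \ref{lem:max}, and $D_s\le1$:
\[
\E[V_t]+\E\|M_t\|_{d_q}\le C\int_0^t\E[D_s+D_s^\alpha]ds\le C\int_0^t\E[Z_s^q+\chi_s^q]ds\le Ce^{Ct}\,tN^{-q\rho}.
\]
The last step comes from \eqref{eq:Z} and \eqref{eq:chi}. Since $q/p<1$, this is again at most $Ce^{Ct}\varepsilon_t^q$. \qed

\subsection{Proof of Corollary \ref{cor:LLM}}

By Proposition \ref{prop:wp} the law of $\bar X^i_t$ does not depend on $N$, so item 1 follows from \eqref{eq:main}. For item 2, let $\mathcal R$ denote the expression in large parentheses in (a), respectively (b). Put
\[
q=1,\quad B=\frac{\gamma\wedge(2-\alpha)}\alpha\quad\text{in case (a)},\qquad
q=\am,\quad B=\frac{\gamma\wedge(1-\alpha)}\alpha\wedge\frac\am2\quad\text{in case (b)},
\]
and $\kappa=q/\alpha\in(0,1)$.

\medskip\noindent\textbf{Step 1: comparing the rates.}
There is $\sigma\in(0,\kappa)$, depending only on the exponents, such that
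\begin{equation}\label{eq:lower}
\mathcal R\ge tN^{-B}\delta^{\kappa-1-B}\qquad\text{and}\qquad\mathcal R\ge\delta^{\kappa-\sigma}.
\end{equation}
The first bound comes from the middle term of $r_t(N,\delta)$. In case (a), the second holds because $\mathcal R\ge\delta^{1/\ap}$. In case (b), we have $\mathcal R\ge\delta^\kappa(N\delta)^{-1}\ge\delta^{\kappa-1/4}$ if $N\le\delta^{-3/4}$, and $\mathcal R\ge N^{2(1-\kappa)}\delta\ge\delta^{\kappa-(1-\kappa)/2}$ otherwise.

Take the geometric mean of the two bounds in \eqref{eq:lower}, with weights $\vartheta$ and $1-\vartheta$ chosen so that $\delta$ cancels:
\[
\mathcal R\ge(tN^{-B})^\vartheta,\qquad\vartheta=\frac{\kappa-\sigma}{1+B-\sigma}<\frac\kappa{1+B}.
\]
Every $p\in(\alpha,\alpha(1+B))$ is admissible. As $p\uparrow\alpha(1+B)$, we have $q/p\downarrow\kappa/(1+B)$ and $q\rho\uparrow B\kappa/(1+B)$. So we can fix $p$ with $q/p>\vartheta$ and $q\rho\ge B\vartheta$. Then
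\begin{equation}\label{eq:compare}
\varepsilon_t^q=t^{q/p}N^{-q\rho}\le t^{\,q/p-\vartheta}\,\mathcal R .
\end{equation}

\medskip\noindent\textbf{Step 2: the prefactor.}
Write $Y=X^{N,i}_t-\bar X^i_t$ and $\Omega_K=\{t<T^N_K\}$, so that $\PP(\Omega_K)=e^{-2AtK^{-\alpha}}$. In case (b), choose $q'\in(q,\alpha)$. By \eqref{eq:dq} and H\"older's inequality,
\[
\E\big[\ind_{\Omega_K}\|Y\|_{d_q}\big]\le\PP(\Omega_K)^{1-q/q'}\big(\E\|Y\|_{d_{q'}}\big)^{q/q'} .
\]
In case (a), we have $\E|Y|^\am\le Ce^{Ct}$, by \eqref{eq:diff}, the boundedness of the coefficients, Lemma \ref{lem:max}, \eqref{eq:Q} and \eqref{eq:R}. H\"older's inequality, applied to $\ind_{\Omega_K}\cdot|Y|^{1/\ap}\cdot|Y|^{1-1/\ap}$, gives
\[
\E\big[\ind_{\Omega_K}|Y|\big]\le Ce^{Ct}\,\PP(\Omega_K)^{(1-1/\ap)(1-1/\am)}\big(\E|Y|\big)^{1/\ap}.
\]
Now insert Theorem \ref{thm:main} and \eqref{eq:compare}. We obtain the bounds $\mathcal R^{1/\ap}$ in case (a) and $\mathcal R$ in case (b), each multiplied by a factor of the form
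\[
Ct^{c}\exp\big(t(C-c'K^{-\alpha})\big),\qquad c,c'>0 .
\]
We have $Ct^c\le e^{C't}$ for all $t>0$, with $C'=cC^{1/c}$. Moreover, for each $a>0$ there is a constant $C''$ such that $C+C'-c'K^{-\alpha}\le C''K^a/a$ for all $K>0$, because the left-hand side is bounded above and is negative for small $K$. Taking $a=\ap-\alpha$ in case (a) and $a=1-\alpha$ in case (b) finishes the proof. \qed

\end{document}
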